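\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\title{Chords of 2-factors in cubic graphs on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diwan proved that every edge of a bridgeless planar cubic graph lies in a 2-edge-cut or is a chord of a cycle of some 2-factor. We prove this for bridgeless cubic graphs on every surface, orientable or not, provided that the non-separating face-width is at least $9$. The bound is independent of the genus, and it cannot be lowered to $3$. We also extend the planar theorem from two edges on a common face to two arbitrary edges: some 2-factor has both on the boundary of one region, on a prescribed side of the first edge. Finally, we answer a question of Diwan by showing that any two edges of a connected regular bipartite graph of degree at least two lie on a common cycle of a 2-factor.
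\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges; dual graphs may also have loops. Bridgeless graphs are assumed connected. Surfaces are closed and connected, and embeddings are cellular. A \emph{chord} of a cycle is an edge outside the cycle with both ends on it. A matching is \emph{separating} if deleting its edges disconnects the graph.

\subsection*{Previous results}

The only matching theorems we use are those of Hall and K\H{o}nig, and the following form of Petersen's theorem, due to Sch\"onberger and Plesn\'{\i}k~\cite{S,P}.
\begin{itemize}
\item[(P)] \emph{Any two edges of a bridgeless cubic graph lie in a common 2-factor.}
\end{itemize}
This says nothing about which cycles contain the two edges. The strongest results we know on that question are the following.
\begin{itemize}
\item Diwan~\cite{D21} proved that every edge of a bridgeless \emph{planar} cubic graph lies in a 2-edge-cut or is a chord of a cycle of some 2-factor. Consequently, any two edges on a common face lie on a common cycle of a 2-factor. H\"aggkvist had proved the chord statement for bipartite cubic graphs (see~\cite{D21}).
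\item Diwan deduced that every edge of a cyclically 4-edge-connected planar cubic graph with at least six vertices lies in a separating perfect matching, strengthening~\cite{D02}. Without planarity, G\'omez and Guti\'errez~\cite{GG} obtain a separating matching of size at least $n/2-2$ in each simple bridgeless cubic graph of order $n$ other than $K_4$ and $K_{3,3}$.
\item Diwan conjectured that \emph{any} two edges of a bridgeless planar cubic graph lie on a common cycle of a 2-factor. He raised the same question for connected bipartite cubic graphs, and settled the case of graphs that are both planar and bipartite~\cite{D21}. The recent proof of Barnette's conjecture (see~\cite{L}) also concerns only that class.
\end{itemize}

\subsection*{New results}

Call an embedding of a cubic graph \emph{wide} if every cycle of length at most $8$ in the dual graph separates the surface. In other words, the non-separating face-width is at least $9$. Every embedding in the sphere is wide, and so is every embedding of face-width at least $9$.

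\begin{theorem}\label{main}
Let $G$ be a bridgeless cubic graph with a wide embedding in any surface.
\begin{itemize}
\item[(a)] Every edge of $G$ lies in a 2-edge-cut or is a chord of a cycle of some 2-factor.
\item[(b)] If two edges each have an end on the boundary of the same face, then they lie on a common cycle of some 2-factor.
\item[(c)] If $G$ is cyclically 4-edge-connected and has at least six vertices, then every edge lies in a separating perfect matching.
\end{itemize}
\end{theorem}

The main theorem of~\cite{D21} is the spherical case of (a); we do not use it in the proof. Some width hypothesis is necessary. The Petersen graph embeds in the projective plane with face-width $3$, and all its 2-factors consist of two chordless 5-cycles. Thus the best threshold in (a) lies between $4$ and $9$. We do not determine it.

Our second result strengthens Diwan's theorem within the class of planar graphs. A \emph{region} of a 2-factor on the sphere is a component of its complement.

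\begin{theorem}\label{planar}
Let $e,f$ be any two edges of a bridgeless cubic graph on the sphere, and let $u$ be either face incident with $e$. There is a 2-factor containing $e$ and $f$ whose region containing $u$ has $f$ on its boundary.
\end{theorem}

If $e$ and $f$ lie on a common face, take $u$ to be the other face at $e$. Then $e$ and $f$ separate the same two regions, so they lie on the same cycle, which is Diwan's result. His planar conjecture says that one 2-factor works for both choices of $u$. We prove that each choice works separately; the conjecture itself remains open. His bipartite question we answer completely, in every degree.

\begin{theorem}\label{bip}
In a connected $k$-regular bipartite graph with $k\ge2$, any two edges lie on a common cycle of some 2-factor.
\end{theorem}

From~\cite{D21} we take the idea of working in the dual and identifying alternate neighbours of a vertex. Such identifications destroy face-width. The main new point is an induction hypothesis that survives them, conditions (A1) and (A2) below. We also replace Diwan's colourings, which need not exist on a surface, by an edge cut that meets the 2-factor in exactly two edges.

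\section{Two operations on triangulations}

Let $G$ be an embedded cubic graph with dual $T$. We identify the edges of $G$ and $T$. The faces of $T$, which we call \emph{triangles}, are the vertices of $G$. A 2-factor is then an edge set containing exactly two sides of every triangle.

An edge set is \emph{null} if it is an edge cut of $G$, possibly empty; equivalently, it is a sum modulo $2$ of boundaries of triangles. A closed walk in $T$ is \emph{null} if the edges it uses an odd number of times form a null set, that is, if it is zero in $\mathbb Z_2$-homology. Thus:
\begin{itemize}
\item $G$ is bridgeless if and only if $T$ has no null loop;
\item the embedding is wide if and only if all closed walks of length at most $8$ in $T$ are null.
\end{itemize}
Until Section~\ref{sec:bip}, $G$ is bridgeless. In particular $G$ has no loops, so each triangle has three distinct sides.

\subsection*{Cutting}

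A \emph{reducing cycle} of $T$ is a null 2-cycle, or a null 3-cycle that is not the boundary of a triangle. We call $T$ \emph{reduced} if it has no reducing cycle.

A reducing cycle $C$ separates the surface into two sides. For $i=1,2$, form $T_i$ by keeping the $i$th side. If $|C|=3$, close it with one new triangle. If $|C|=2$, close it by identifying the two edges of $C$. Then $T_i$ triangulates a surface and has fewer triangles than $T$. Its dual $G_i$ is obtained from $G$ by contracting the other side to a vertex, which is suppressed if it has degree two.

\begin{lemma}\label{cut}
A closed walk in $T_i$ is null if and only if it is null in $T$, where an identified edge may be read as either edge of $C$. In particular, $G_i$ is bridgeless. Any 2-factors of $G_1$ and $G_2$ that agree on $C$ combine to a 2-factor of $G$, and every 2-factor of $G_i$ extends to $G$.
\end{lemma}

\begin{proof}
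Every cut of $G$ has even degree at each vertex of $T$. Hence $C$ is a minimal nonempty cut, and both sides induce connected subgraphs of $G$. A cut with no edge inside the discarded side therefore does not split that side. Since $C$ itself is null, this gives the first assertion. The assertion about combining 2-factors is immediate. The last assertion follows by applying (P) on the other side; note that (P) also lets us avoid any one edge.
\end{proof}

\subsection*{Eliminating a vertex}

Suppose that $T$ is reduced. Let $w$ be a vertex whose neighbours $x_0,\dots,x_{k-1}$, listed in cyclic order, are distinct and different from $w$. Put $d_i=wx_i$, and let $\ell_i=x_ix_{i+1}$ be the third side of the triangle between $d_i$ and $d_{i+1}$, with indices modulo $k$. The edges $d_i$ form a cycle $W$ of $G$. There are three variants of elimination:
\[
\begin{array}{lll}
\text{\emph{even}:} & k\text{ even}, & D=\{d_0,d_2,\dots,d_{k-2}\};\\
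\text{\emph{open}:} & k\text{ odd}, & D=\{d_0,d_2,\dots,d_{k-3}\};\\
\text{\emph{closed}:} & k\text{ odd}, & D=\{d_0,d_2,\dots,d_{k-1}\}.
\end{array}
\]
Delete $D$ from $G$. In the closed variant, also delete the resulting vertex of degree one together with its edge $\ell_{k-1}$. Suppress all vertices of degree two, and call the result $G'$.

In each application some vertex of $G$ outside $W$ survives. This also ensures $k\ge3$: if $k=2$, then either $\ell_0,\ell_1$ form a null 2-cycle, or they coincide and $W$ spans $G$.

Since $D$ is a star in $T$, the cubic graph $G'$ is connected and cellularly embedded in the same surface. Its dual $T'$ is obtained by contracting $D$ to one \emph{merged vertex}, discarding the loop $\ell_{k-1}$ in the closed variant, and collapsing faces of length two. The vertices $x_i$ with $d_i\in D$ are \emph{absorbed}. We record three immediate facts.
\begin{itemize}
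\item A closed walk of $T$ is null if and only if its image in $T'$ is null.
\item Every edge of $G'$ corresponds to a path of $G$ containing an edge outside $W$. We call such an edge a \emph{representative}.
\item An edge of $T'$ not incident with the merged vertex is a single edge of $T$, and it is not in $W$.
\end{itemize}
In the open variant exactly one vertex $r$ of $W$ survives. It is the triangle of $T'$ formed by the merged vertex and the side $\ell_{k-2}$. Its other two sides contain $d_{k-2}$ and $d_{k-1}$.

\begin{lemma}\label{elim}
The graph $G'$ is bridgeless. Let $F'$ be a 2-factor of $G'$, and let $F_0$ be the corresponding edge set of $G$. In the open variant, suppose that $\ell_{k-2}\in F_0$. In the closed variant, suppose that $F_0$ covers the end of $\ell_{k-1}$ in $G$ that lies outside $W$. Then the symmetric difference $F=F_0\mathbin\triangle W$ is a 2-factor of $G$ containing $D$.
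\end{lemma}

\begin{proof}
Suppose that $T'$ has a null loop, with representative $h$. As $T$ has no null loop, $h=x_ix_j$ for distinct $d_i,d_j\in D$. The 3-cycle $d_ihd_j$ is null, so it bounds a triangle. This happens only in the closed variant with $h=\ell_{k-1}$, and that edge was discarded. Hence $G'$ is bridgeless.

All degrees in $F$ are even, so it suffices to show that $F$ covers every vertex of $G$. Vertices outside $W$ are covered by $F_0$, using edges outside $W$. As $F_0\cap D=\emptyset$, we have $D\subseteq F$. The set $D$ covers all vertices of $W$ except $r$ in the open variant, and $r$ is covered by $\ell_{k-2}$.
\end{proof}

\section{The main induction}

A \emph{fan} at a vertex $v$ of $T$ is a sequence of distinct triangles $t_0,\dots,t_m$, $m\ge0$, that are consecutive around $v$ and each have exactly one corner at $v$. We write $v,p_i,p_{i+1}$ for the vertices of $t_i$, and
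\[
a_i=vp_i,\qquad a_{i+1}=vp_{i+1},\qquad c_i=p_ip_{i+1}
\]
for its sides. The edges $a_1,\dots,a_m$ are \emph{inner}. In $G$ they form a path from $t_0$ to $t_m$ along the face $v$.

Let $T^-$ be obtained from $T$ by deleting all edges at $v$ that are not inner. The fan is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Every closed walk of length at most $8$ in $T^-$ is null.
\item[(A2)] Every closed walk of length at most $4$ in $T$ that leaves $v$ along an inner edge, and returns to $v$ only at its end, is null.
\end{itemize}
Non-null loops at $v$ are allowed.

Let $e$ be a side of $t_0$ and $f$ a side of $t_m$. A \emph{solution for $(e,f)$} is a 2-factor $F$ containing $e$ and $f$, together with a null closed walk $\sigma P\tau$ starting at $v$, where
\begin{itemize}
\item $\sigma\in F$ is a side of $t_0$ at $v$, and $\tau\in F$ is a side of $t_m$ at $v$;
\item $P$ is a walk in $T-v$, possibly of length zero, with no edge in $F$.
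\end{itemize}
We use two observations.
\begin{itemize}
\item[(O1)] \emph{In a solution, $e$ and $f$ lie on the same cycle of $F$.} If $\sigma\ne\tau$, the walk gives a cut meeting $F$ exactly in $\{\sigma,\tau\}$. Every cycle meets a cut in an even number of edges, so $\sigma$ and $\tau$ lie on one cycle of $F$. This also holds if $\sigma=\tau$. That cycle passes through $t_0$ and $t_m$, so it contains $e$ and $f$.
\item[(O2)] \emph{Any side of $t_0$ at $v$ that belongs to $F$ can serve as $\sigma$, and similarly for $\tau$.} Indeed, if $a_0,a_1\in F$, then $c_0\notin F$, and we can reroute the walk across $t_0$.
\end{itemize}

\begin{proposition}\label{fan}
For every admissible fan, every side $e$ of $t_0$ and every side $f$ of $t_m$, there is a solution for $(e,f)$.
\end{proposition}

\begin{proof}
We use induction, over all surfaces, first on the number of triangles and then on $m$.

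If $m=0$, apply (P) and take $\sigma=\tau$. If $m\ge1$ and $e=a_1$, apply induction to the admissible fan $t_1,\dots,t_m$, and take $\sigma=e$ by (O2). The case $f=a_m$ is symmetric. So assume
\[
m\ge1,\qquad e\in\{a_0,c_0\},\qquad f\in\{a_{m+1},c_m\}.
\]

\medskip\noindent\textbf{Step 1: reducing cycles.}
Suppose that $C$ is a reducing cycle. It has at most two edges at $v$, so the path $t_0\cdots t_m$ of $G$ crosses it at most twice. In each fan constructed in this step, the inner edges are old inner edges. These fans are therefore admissible by Lemma~\ref{cut}.

Suppose first that $t_0$ and $t_m$ both lie in $T_1$. If the path visits the other side, replace that visit by the new triangle when $|C|=3$, and omit it when $|C|=2$. This gives a fan in $T_1$ from $t_0$ to $t_m$. A solution there extends to $T$ by Lemma~\ref{cut}.

Now suppose that $t_0$ lies in $T_1$ and $t_m$ in $T_2$. The path crosses $C$ exactly once, say at $a_j$.

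If $|C|=2$, solve $(e,a_j)$ for the fan $t_0,\dots,t_{j-1}$ in $T_1$, and solve $(a_j,f)$ for $t_j,\dots,t_m$ in $T_2$. Put $\rho=a_j$.

If $|C|=3$, extend each of these two fans by the new triangle. For each edge $g$ of $C$ there is a solution for $(e,g)$ in $T_1$. Each solution omits exactly one edge of $C$, so at least two edges of $C$ occur as the omitted edge. The same holds for solutions for $(g,f)$ in $T_2$. We can therefore choose solutions on the two sides that omit the same edge. Let $\rho$ be an edge of $C$ at $v$ that they do not omit.

In both cases the 2-factors combine. By (O2), the two null walks can be taken to be $\sigma P_1\rho$ and $\rho P_2\tau$. Then $\sigma P_1P_2\tau$ is null, and we have a solution. From now on, $T$ is reduced.

\medskip\noindent\textbf{Step 2: eliminations that preserve admissibility.}
By (A1), the graph $T-v$ is simple. Let $N$ be the set of vertices within distance $2$ of $\{p_1,\dots,p_m\}$ in $T-v$. It contains $p_0$ and $p_{m+1}$. We have:
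\begin{equation}\label{unique}
\text{every vertex of $N$ is joined to $v$ by at most one edge.}
\end{equation}
Indeed, two such edges would complete the same path to two closed walks that are null by (A2). They would thus form a null 2-cycle. It follows that no triangle with a vertex in $N$ has two corners at $v$, and that the neighbours around any vertex of $N$ are distinct.

Put $b=\deg v-m\ge1$. If $b=1$, then $a_0=a_{m+1}$. If $b\ge2$, then $a_0,\dots,a_{m+1}$ are distinct, and by~\eqref{unique} so are $p_0,\dots,p_{m+1}$. We shall eliminate a neighbour $w$ of $v$, with $x_0=v$, in one of two ways.
\begin{itemize}
\item[(I)] If $b\ge2$, take $w=p_0$, $d_0=a_0$ and $d_{k-1}=c_0$, so that $\ell_{k-1}=a_1$. Use the even or the open variant.
\item[(II)] If $b\ge3$, let $vwp_0$ be the triangle preceding $t_0$ around $v$. Take $x_{k-1}=p_0$ and $\ell_{k-1}=a_0$. Use the even or the closed variant.
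\end{itemize}
In both cases $w\in N$. By~\eqref{unique}, $w\notin\{p_1,\dots,p_{m+1}\}$, and in (II) also $w\ne p_0$. Hence $t_1,\dots,t_m$ lie outside $W$ and survive. We again call the merged vertex $v$.

\begin{claim}
None of $p_1,\dots,p_{m+1}$ is absorbed. Every fan of $T'$ at $v$ whose inner edges are images of old inner edges is admissible.
\end{claim}

Suppose that $p_j=x_i$ with $j\ge1$ and $d_i\in D$. The 3-cycle $a_jd_id_0$ is null by (A2); for $j=m+1$, first replace $a_{m+1}$ by $a_mc_m$. So this 3-cycle bounds a triangle, and $d_i$ is next to $d_0$ around $w$. This requires the closed variant and $i=k-1$. But then $x_i=p_0\ne p_j$, a contradiction.

Condition (A1) is inherited, because the relevant closed walks are images of closed walks of the same length in $T^-$.

For (A2), let $Q$ be the path $p_0p_1v$ in (I) and the path $wp_0p_1v$ in (II). It runs from $w$ to $v$ in $T^-$ and has length at most $3$. Since $d_0Q$ is null, the image of $Q$ in $T'$ is a null closed walk.

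Now take a closed walk $Z$ in $T'$ as in (A2). Lift its first edge to an old inner edge and its last edge to a representative. This gives a walk in $T$ from $v$ to an absorbed vertex $x_i$. If $x_i=v$, it is null by the old (A2). Otherwise, append $d_i$ and $Q$. The result is a closed walk in $T^-$ of length at most $4+1+3=8$, which is null by (A1). In both cases $Z$ is null. This proves the claim.

\medskip\noindent\textbf{Step 3: $e=a_0$ or $f=a_{m+1}$.}
By symmetry assume $e=a_0$. If $b=1$, apply (P) and take $\sigma=\tau=e$. Otherwise perform (I), and let $f'$ be the image of $f$. Apply induction in $T'$ as follows.
\begin{itemize}
\item If $k$ is even, use the fan $t_1,\dots,t_m$ and let $e'$ be the image of $a_1$. It contains $d_{k-1}$.
\item If $k$ is odd, use the fan $r,t_1,\dots,t_m$ and let $e'=\ell_{k-2}$.
\end{itemize}
Let $F'$ and $\sigma'P\tau'$ be a solution for $(e',f')$, with $\sigma'=e'$ when $k$ is even. Lemma~\ref{elim} gives a 2-factor $F=F_0\mathbin\triangle W$ containing $d_0=e$. The edges of $P$ and the sides of $t_m$ lie outside $W$. Hence $P$ avoids $F$, while $F$ contains $f$ and the side $\tau$ of $t_m$ corresponding to $\tau'$.

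For either parity, $\sigma'$ contains an edge $d_i$ with $i\in\{k-2,k-1\}$, and $P$ starts at $x_i$. Since $d_i\in F_0$, we have $d_i\notin F$. The closed walk $d_0(d_iP)\tau$ has image $\sigma'P\tau'$, so it is null. This is a solution.

From now on, $e=c_0$ and $f=c_m$.

\medskip\noindent\textbf{Step 4: $b\ge3$.}
Perform (II). If $k$ is even, the whole fan survives, and we solve the same problem in $T'$. If $k$ is odd, then $t_0$ is suppressed, and $a_1$ and $c_0$ become part of one edge $e'$. In that case we solve $(e',f)$ for the fan $t_1,\dots,t_m$, with $\sigma'=e'$. Then $F_0$ covers $t_0$, as Lemma~\ref{elim} requires.

In both cases $F=F_0\mathbin\triangle W$ is a 2-factor. It agrees with $F_0$ on $P$ and on all sides of $t_0$ and $t_m$. The null walk therefore lifts to a solution in $T$, with $\sigma=a_1$ when $k$ is odd.

\medskip\noindent\textbf{Step 5: $b\le2$ and $b<m$.}
All edges at $v$ are now among $a_0,\dots,a_{m+1}$. Consider the fan from $t_0$ to $t_m$ going the other way around $v$. Its set of inner edges is $\{a_0,a_{m+1}\}$, of size $b$.

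This fan is admissible. For (A1), each passage through $v$ either is a backtrack or can be replaced by the third side of the triangle $vp_0p_{m+1}$. This gives a homologous closed walk in $T-v$ that is no longer. For (A2), replace $a_0$ by $a_1c_0$ and $a_{m+1}$ by $a_mc_m$ wherever they occur. This gives a homologous closed walk of length at most $6$ in $T^-$. In both cases the old (A1) applies.

The definition of a solution is the same for the two fans. Since $b<m$, induction applies.

\medskip\noindent\textbf{Step 6: $1\le m\le b\le2$.}
If $m=b=1$, then $t_0$ and $t_1$ have the same two sides at $v$. Apply (P) and take $\sigma=\tau$.

If $m=1$ and $b=2$, then $v$ has degree three. The null 3-cycle $p_0p_1p_2$ bounds a triangle, so $T=K_4$. Take $F=\{a_0,c_0,c_1,a_2\}$ and the walk $vp_0p_2v$.

Finally let $m=b=2$. The neighbours of $v$ are $p_0,p_1,p_2,p_3$. Write $c_3=p_3p_0$. The vertices $p_1$ and $p_3$ are not adjacent, since otherwise $vp_1p_3$ would be a reducing cycle by (A2).

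Eliminate $v$ itself, with $D=\{a_1,a_3\}$, and call the merged vertex $v^*$. The edges $c_3,a_0,c_0$ become one edge $e^*$, and $c_1,a_2,c_2$ become one edge $f^*$. The triangles at $p_1$ other than $t_0,t_1$ survive. There is at least one, because $p_1$ is adjacent to $v,p_0,p_2$. They form a fan at $v^*$ whose first and last edges at $v^*$ are $e^*$ and $f^*$.

This fan is admissible. Walks as in (A1) lift to closed walks in $T-v$ by reading $v^*$ as $p_1$. A walk as in (A2) lifts, using a representative of its last edge, to a walk in $T-v$ from $p_1$ to $p_1$ or $p_3$. In the latter case append $c_3c_0$, whose image traverses $e^*$ twice. The resulting closed walk has length at most $6$, so the old (A1) applies.

By induction and (O2), there is a solution for $(e^*,f^*)$ with walk $e^*Pf^*$. The four suppressed vertices lie on $e^*$ and $f^*$. Hence $F_0$ itself is a 2-factor of $G$, and it contains $e,f,a_0,a_2$. Together with the null walk $a_0Pa_2$, it is a solution.
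\end{proof}

\section{Proof of Theorem~\ref{main}}

Since the embedding is wide and $G$ is bridgeless, $T$ has no loops.

\medskip\noindent\emph{Part (b).}
The two given ends are triangles at a common vertex $v$ of $T$. Any fan at $v$ joining them is admissible. Apply Proposition~\ref{fan} and (O1).

\medskip\noindent\emph{Part (a).}
Let $g$ be an edge in no 2-edge-cut. Let $s,s'$ be its ends in $G$, and $v,y$ its ends in $T$. If $G$ has an edge parallel to $g$, then $g$ is a chord in any 2-factor avoiding $g$, and one exists by (P).

Otherwise, delete $g$ and suppress $s$ and $s'$. The resulting cubic graph is bridgeless. Its dual is obtained by contracting $g$ and collapsing two faces of length two. The edge $g$ is the only edge of $T$ joining $v$ and $y$, since a second one would form a 2-edge-cut with it. The triangles at $v$ other than $s,s'$ therefore form a fan at the merged vertex. This fan is nonempty, because $g$ has no parallel edge in $G$.

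The fan is admissible. Walks as in (A1) lift to closed walks of the same length in $T$. Walks as in (A2) lift, after appending $g$ if necessary, to closed walks of length at most $5$.

The first and last edges of the fan at the merged vertex pass through $s$ and $s'$. By Proposition~\ref{fan} and (O1), they lie on one cycle of a 2-factor. Restoring $s$ and $s'$ gives a 2-factor of $G$ in which $g$ is a chord.

\medskip\noindent\emph{Part (c).}
Every nonempty cut of $G$ of size at most three consists of the edges at one vertex. Hence $T$ is simple and all its 3-cycles bound triangles. As $G$ has at least six vertices, $T$ has minimum degree at least four.

Let $g=ux$ be an edge of $T$, lying in triangles $uxv$ and $uxy$. The vertices $v,y$ are distinct, non-consecutive neighbours of $u$, so they are not adjacent. Delete $g$ and identify $v$ with $y$ across the resulting quadrilateral, merging $uv$ with $uy$ and $xv$ with $xy$. This gives a loopless triangulation of the same surface.

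The old triangles at $v$ other than $uxv$ form a fan in it. Condition (A1) is inherited. For (A2), lift the walk and append the path $yuv$ if necessary, obtaining a closed walk of length at most $6$ in $T$. So the fan is admissible.

Take a solution for $(uv,xv)$ with $\sigma=uv$ and $\tau=xv$. It gives a 2-factor $F$ of $G$ that contains $uv,uy,xv,xy$ and avoids $g$. The walk $P$ followed by $g$ is null, uses $g$ exactly once, and avoids $F$. Hence the perfect matching $E(G)\setminus F$ contains an edge cut through $g$. \qed

\section{Proof of Theorem~\ref{planar}}

On the sphere every closed walk is null, and $T$ has no loops. Call a red--blue colouring of the vertices of $T$ \emph{good} if no triangle is monochromatic. We use the correspondence going back to Penaud (see~\cite{D21}). The bichromatic edges of a good colouring form a 2-factor, and every 2-factor arises from two complementary good colourings. The regions of the 2-factor correspond to the monochromatic components.

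A \emph{seed} on a triangle $s$ requires one specified side of $s$ to be bichromatic and one specified vertex of $s$ to have a given colour. There are three types:
\begin{itemize}
\item[(A)] one specified vertex is red and another is blue;
\item[(B)] a specified vertex is blue and the opposite side is bichromatic;
\item[(C)] a specified vertex is red and the opposite side is bichromatic.
\end{itemize}
Exactly two colourings of $s$ satisfy a given seed. Conversely, any two non-monochromatic colourings of $s$ with different monochromatic sides are the two colourings of some seed. Indeed, the third side is bichromatic in both, and they agree at some vertex because they are not complementary.

Theorem~\ref{planar} follows from the next proposition, applied to the seed that makes $u$ red and the other end of $e$ blue.

\begin{proposition}
For every seed on a triangle $s$ and every edge $f$, there is a good colouring satisfying the seed in which $f$ is bichromatic and its red end is joined by a red path to a red vertex of $s$.
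\end{proposition}

\begin{proof}
The red vertices of a triangle are adjacent, so it does not matter which one the path reaches. We use induction on the number of triangles.

Suppose first that some triangle containing $f$ shares a vertex with $s$. By Theorem~\ref{main}(b), the side specified by the seed lies on a common cycle with $f$ in some 2-factor. One of the two corresponding colourings satisfies the seed. Consecutive triangles along the cycle share a red vertex, which gives the red path. We may thus assume:
\begin{equation}\label{far}
\text{both triangles containing $f$ are vertex-disjoint from $s$.}
\end{equation}
Fix one of these triangles, $t$.

Suppose that $C$ is a reducing cycle, with $s$ in $T_1$. If $t$ also lies in $T_1$, apply induction there and extend by Lemma~\ref{cut}. Otherwise, apply induction in $T_1$ with each edge of $C$ in the role of $f$. If $|C|=2$, the colouring obtained on $C$ defines a seed of type (A) in $T_2$. If $|C|=3$, two of the colourings obtained have different monochromatic edges on $C$, and they define a seed on the new triangle of $T_2$. Apply induction in $T_2$ to this seed and $f$. Combine the result with the colouring of $T_1$ that agrees with it on $C$. The two red paths join up on $C$.

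So assume that $T$ is reduced. Then $T$ is simple. By~\eqref{far} it is neither $K_3$ nor $K_4$, so it has minimum degree at least four.

In each case below we eliminate a vertex $w$ not incident with $f$. We then apply induction in $T'$ to the image of $f$ and a seed that makes the merged vertex blue. We lift the colouring by making all absorbed vertices blue and making $w$ red. The bichromatic edges are then $F_0\mathbin\triangle W$. The new seed ensures the hypothesis of Lemma~\ref{elim}, so the lifted colouring is good. The edge $f$ stays bichromatic with the same red end, and red paths of $T'$ remain red paths of $T$.

\medskip\noindent\emph{Types (A) and (C).}
Write $s=wpq$, where $w$ is required to be red and, in type (A), $q$ is required to be blue. By~\eqref{far}, $f$ is not incident with $w$, and $t$ survives the elimination of $w$. Let $k=\deg w$.

If $k$ is even, take $x_0=q$ and $x_{k-1}=p$. Use the seed ``merged vertex blue, $p$ red'' on a triangle containing the image of $pq$.

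If $k$ is odd, use the open variant. Take $x_0=q$ in type (A), and take $x_{k-2}=q$, $x_{k-1}=p$ in type (C). Use the seed ``merged vertex blue, $\ell_{k-2}$ bichromatic'' on $r$.

In each case the lifted colouring satisfies the original seed. Moreover $w$ is adjacent to a red vertex of the new seed triangle, so the red path extends to $w$.

\medskip\noindent\emph{Type (B).}
Write $s=vpq$, where $v$ is required to be blue. Let $vqw$ and $vpw'$ be the other triangles on $vq$ and $vp$. Since $\deg v\ge4$, the vertices $p,q,w,w'$ are distinct. If $f=ww'$, then $vww'$ bounds a triangle, contrary to~\eqref{far}. By symmetry we may assume that $f$ is not incident with $w$. Also $f\ne vq$ by~\eqref{far}.

Eliminate $w$ with $x_0=v$ and $x_{k-1}=q$, using the even or the closed variant. The triangle $vpw'$ survives. The vertex $p$ is not absorbed, because $p$ and $w$ are non-consecutive neighbours of $v$ and hence not adjacent.

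In the even variant, keep the same seed on $s$. In the closed variant, use the seed ``merged vertex blue, $p$ red'' on a triangle containing the image of $vp$. Then $F_0$ covers $s$, and $q$ is absorbed and therefore blue. In both variants the lifted colouring satisfies the original seed and has the required red path.
\end{proof}

\section{Proof of Theorem~\ref{bip}}\label{sec:bip}

Let $G$ have bipartition $(X,Y)$, and let $e=x_1y_1$ and $f=x_2y_2$, with $x_i\in X$ and $y_i\in Y$. By K\H{o}nig's theorem, the edges of a regular bipartite graph can be partitioned into perfect matchings. If $e$ and $f$ share an end, take the union of the two matchings containing them. So assume that the four ends are distinct.

Form $H$ from $G$ by replacing $e$ and $f$ with new edges $e'=x_1y_2$ and $f'=x_2y_1$. Then $H$ is $k$-regular and bipartite.

We claim that $H$ has a perfect matching $M_1$ containing $e'$ but not $f'$. Suppose not. By Hall's theorem, some $S\subseteq X\setminus\{x_1\}$ has a neighbourhood $R$ in $H-x_1-y_2-f'$ with $|R|\le|S|-1$. Every edge of $H$ at $S$ is either $f'$, or one of the $k-1$ edges at $y_2$ other than $e'$, or an edge at $R$ other than $f'$. Therefore
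\[
k|S|\le 1+(k-1)+k|R|\le k|S|.
\]
Equality holds throughout. So $x_2\in S$ and $y_1\notin R$, and every edge at $R\cup\{y_2\}$ other than $e'$ has its other end in $S$. Thus $e'$ and $f'$ are the only edges of $H$ leaving $S\cup R\cup\{y_2\}$. This set contains both ends of $f$ and neither end of $e$. Hence no edge of $G$ leaves it, contradicting the connectivity of $G$. This proves the claim.

The graph $H-M_1$ is regular and bipartite, so it has a perfect matching $M_2$ containing $f'$. The spanning subgraph with edge set $(M_1\cup M_2)\setminus\{e',f'\}$ consists of cycles and two alternating paths, whose ends are $x_1,y_1,x_2,y_2$.

The path starting at $x_1$ begins with an edge of $M_2$. If it ended at $y_1$, it would have odd length and would also end with an edge of $M_2$. This is impossible, because the edge of $M_2$ at $y_1$ is $f'$. Hence each of the two paths joins an end of $e$ to an end of $f$. Adding $e$ and $f$ closes them into a single cycle and gives the required 2-factor of $G$. \qed

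\begin{thebibliography}{9}
\bibitem{D02} A.~A. Diwan, Disconnected 2-factors in planar cubic bridgeless graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 249--259.
\bibitem{D21} A.~A. Diwan, Chords of 2-factors in planar cubic bridgeless graphs, arXiv:2110.12584 (2021).
\bibitem{GG} R. G\'omez and J. Guti\'errez, Separating matchings in cubic graphs, arXiv:2604.17226 (2026).
\bibitem{L} Z. Li, A note on the proof of Barnette's conjecture, arXiv:2610.30490 (2026).
\bibitem{P} J. Plesn\'{\i}k, Connectivity of regular graphs and the existence of 1-factors, \emph{Mat. \v{C}asopis} 22 (1972), 310--318.
\bibitem{S} T. Sch\"onberger, Ein Beweis des Petersenschen Graphensatzes, \emph{Acta Litt. Sci. Szeged} 7 (1934--35), 51--57.
\end{thebibliography}

\end{document}
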